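\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\ho}{\mathring h}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\title{A sharp edge condition for the polyhedral mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

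\begin{abstract}
Miao and Piubello computed the ADM mass from the mean curvature and the dihedral angles of large polyhedra, assuming bounds on their faces, edges and angles. We replace these three assumptions by the decay of one weighted integral over the edges, and we show that the weight is sharp for every metric. In particular, the formula holds along every exhaustion by convex polyhedra. It holds along every polyhedral exhaustion if and only if the coordinates are conformal near infinity. We also give a variant, using planar sections, that is valid for all exhaustions and all asymptotically flat metrics.
\end{abstract}

\maketitle

\section{Introduction}

Nonnegative scalar curvature constrains the geometry of a manifold at its boundary. When the boundary is at infinity, this is the content of the positive mass theorem of Schoen and Yau \cite{SY} and Witten \cite{Witten}. When it is the boundary of a convex polyhedron, it is the content of Gromov's dihedral rigidity conjecture \cite{Gromov}, for which we refer to \cite{Li, Brendle, WXY, Bi}.

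The two settings are linked by a formula for the mass. Let $(M^n,g)$, $n\ge3$, be asymptotically flat, with mass $\m(g)$, and fix a coordinate chart at infinity. For a Euclidean polyhedron $P$ whose boundary lies in the chart, set
$$
\M(P)=-\int_{\p P}H\,d\sigma+\int_{\E(P)}(\alpha-\ba)\,d\mu,
\qquad r_P=\min_{x\in\p P}|x| .
$$
Here $\E(P)$ is the union of the edges, that is, of the faces of codimension two. The outward mean curvature $H$, the dihedral angle $\alpha$ and the volume elements $d\sigma$, $d\mu$ are those of $g$. A bar indicates the Euclidean counterpart. Extending a result of Miao \cite{Miao-cube} on three-dimensional cubes, Miao and Piubello \cite{MP} proved that
\begin{equation}\label{eq-formula}
\lim_{k\to\infty}\M(P_k)=(n-1)\omega_{n-1}\,\m(g),\qquad \omega_{n-1}=|S^{n-1}|,
\end{equation}
provided that
\begin{itemize}
\item[a)] $P_k$ contains the origin and $r_{P_k}\to\infty$;
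\item[b)] $|\p P_k|=O(r_{P_k}^{n-1})$;
\item[c)] $|\E(P_k)|=O(r_{P_k}^{n-2})$;
\item[d)] $|\sin\ba|\ge c>0$ on all edges, with $c$ independent of $k$.
\end{itemize}
The same conditions are used by Tsang \cite{Tsang} for initial data sets, and d) also appears in the hyperbolic formulas of Chai \cite{Chai} and Chai and Wang \cite{CW}. In \cite[Section 4]{Miao-survey}, Miao raised the question of weakening d).

We call a sequence satisfying a) an \emph{exhaustion}. Our main result is that the only obstruction to \eqref{eq-formula} along an exhaustion comes from the edges. Let $\ho$ be the Euclidean trace-free part of $h_{ij}=g_{ij}-\delta_{ij}$, let $p$ be the decay rate in Definition \ref{def-AF} below, and let $R$ be the scalar curvature. Put
$$
\W(P)=\int_{\E(P)}|\sin\ba|\,|\ho|^2\,d\bar\mu,
\qquad
\tau(r)=r^{n-2-2p}+\int_{|x|>r}|R|\,dx ,
$$
and note that $\tau(r)\to0$ as $r\to\infty$.

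\begin{thm}\label{thm-main}
Let $(M^n,g)$ be asymptotically flat, $n\ge3$. There are constants $C$ and $r_0$ such that every polyhedron $P$ containing the origin with $r_P\ge r_0$ satisfies
\begin{equation}\label{eq-main}
\big|\M(P)-(n-1)\omega_{n-1}\m(g)\big|\le C\,\W(P)+C\,\tau(r_P).
\end{equation}
In particular, \eqref{eq-formula} holds along every exhaustion with $\W(P_k)\to0$.
\end{thm}

\begin{cor}\label{cor-main}
Formula \eqref{eq-formula} holds along an exhaustion $\{P_k\}$ in each of the following cases:
\begin{itemize}
\item[(i)] every $P_k$ is convex, in which case the error is $O(\tau(r_{P_k}))$;
\item[(ii)] $|\E(P_k)|=o(r_{P_k}^{2p})$, which is implied by {\rm c)};
\item[(iii)] $\ho=0$ outside a compact set.
\end{itemize}
\end{cor}

Thus b) and d) can be deleted from the theorem of \cite{MP}, and for convex polyhedra so can c). The next theorem shows that, in general, the hypothesis $\W(P_k)\to0$ cannot be relaxed to a small positive bound, and that neither factor of the weight can be lowered.

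\begin{thm}\label{thm-sharp}
Let $(M^n,g)$ be asymptotically flat, $n\ge3$, and suppose that the set $\{\ho\ne0\}$ is unbounded.
\begin{itemize}
\item[(i)] For each $\lambda\in[-\infty,\infty]$ there is an exhaustion by polyhedra homeomorphic to balls, satisfying {\rm b)} and {\rm d)}, such that
$$
\M(P_k)\to(n-1)\omega_{n-1}\m(g)+\lambda,\qquad
\limsup_{k\to\infty}\W(P_k)\le C(n)|\lambda| .
$$
\item[(ii)] Let $\phi_1$, $\phi_2$ be continuous, with $0\le\phi_1(\beta)\le|\sin\beta|$ and $0\le\phi_2(x)\le|\ho(x)|^2$. Suppose that $\phi_1(\beta)=o(|\sin\beta|)$ as $\beta\to\pi$, or that $\phi_2/|\ho|^2\to0$ along some sequence tending to infinity in $\{\ho\neq0\}$. Then \eqref{eq-formula} fails along an exhaustion with
$\int_{\E(P_k)}\phi_1(\ba)\,\phi_2\,d\bar\mu\to0$.
\end{itemize}
\end{thm}

Some comments on these statements are in order.

\begin{remark}
By Corollary \ref{cor-main}(iii) and Theorem \ref{thm-sharp}(i), formula \eqref{eq-formula} holds along all exhaustions if and only if $g_{ij}$ is a multiple of $\delta_{ij}$ near infinity. For a Schwarzschild metric of nonzero mass, this is so in isotropic coordinates but not in area-radius coordinates.
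\end{remark}

\begin{remark}
If $\m(g)>0$, then $\M(P)>0$ for all convex polyhedra containing a fixed large ball. By Theorem \ref{thm-sharp}, this does not extend to all non-convex polyhedra.
\end{remark}

\begin{remark}
We do not claim that $\W(P_k)\to0$ is necessary for an individual sequence. Errors from different edges can cancel.
\end{remark}

Our conventions are as follows.

\begin{definition}\label{def-AF}
The manifold $(M^n,g)$ is \emph{asymptotically flat} if $R$ is integrable and the complement of a compact set is identified with the exterior of a ball in $\R^n$ in such a way that
\begin{equation}\label{eq-decay}
|h|+|x||\p h|+|x|^2|\p^2h|=O(|x|^{-p})\quad\text{for some }p>\tfrac{n-2}2 .
\end{equation}
With $U_j=\p_ih_{ij}-\p_jh_{ii}$, its mass \cite{ADM, Bartnik} is defined by
$$
2(n-1)\omega_{n-1}\,\m(g)=\lim_{r\to\infty}\int_{|x|=r}\la U,x/|x|\ra\,d\bar\sigma .
$$
\end{definition}

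A \emph{polyhedron} is the union $P$ of the $n$-simplices of a finite simplicial complex in $\R^n$, such that each $(n-2)$-simplex of $\p P$ lies in exactly two $(n-1)$-simplices of $\p P$. It need not be connected. The interior angles $\ba$ lie in $(0,2\pi)$. Simplices with $\ba=\pi$ contribute to neither $\M$ nor $\W$, and we do not count them as edges.

The obstruction in Theorem \ref{thm-sharp} disappears if angles are measured in planar sections. Let $\Pi_{ij}$ be the $x_ix_j$-plane. For almost every $z\in\Pi_{ij}^\perp$, the section $D=P\cap(z+\Pi_{ij})$ is a polygonal region, possibly empty. Using the metric induced by $g$ on $z+\Pi_{ij}$, and writing $\kappa$ for geodesic curvature, let
$$
\m_{ij}(z,P)=-\int_{\p D}\kappa\,ds+\sum_{\text{vertices of }D}(\alpha-\ba).
$$

\begin{thm}\label{thm-slice}
Let $(M^n,g)$ be asymptotically flat, $n\ge3$. Along every exhaustion,
$$
\m(g)=\frac1{(n-1)\omega_{n-1}}\lim_{k\to\infty}\sum_{i<j}\int_{\Pi_{ij}^\perp}\m_{ij}(z,P_k)\,dz .
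$$
\end{thm}

For cubes in dimension three, this is a formula of Miao \cite{Miao-cube}.

The proof of Theorem \ref{thm-main} starts, in Section \ref{sec-angle}, from the cancellation between faces and edges found in \cite{Miao-cube, MP}. The remainder on the faces cannot be estimated pointwise, since we have no bound on the area. Instead we use that it is an odd function of the normal. Section \ref{sec-odd} gives an estimate for odd integrands in which the area does not appear, and Section \ref{sec-proof} applies it. Theorems \ref{thm-sharp} and \ref{thm-slice} are proved in Sections \ref{sec-sharp} and \ref{sec-slice}.

\section{Defect of the dihedral angle}\label{sec-angle}

\noindent{\bf Notation}: Norms, inner products, traces and derivatives are Euclidean unless marked otherwise. We write $\nu$ for the Euclidean outward unit normal of a face, and $\eta$ for the outward unit conormal along the boundary of that face. The two faces at an edge carry the subscripts $1$ and $2$. In this section $n\ge2$.

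\medskip

Consider a wedge in $\R^n$ with edge a linear subspace $E$ and with angle $\ba\in(0,2\pi)$. Parametrize the unit circle of $E^\perp$ by arc length as $v(\theta)$, so that the wedge corresponds to $0\le\theta\le\ba$. For a symmetric matrix $A$ with $|A|\le\frac12$, let $\alpha(A)$ be the angle of the wedge in the inner product $\delta+A$.

\begin{lma}\label{lem-angle}
The function $\alpha(A)-\ba$ and its derivatives in $A$ of order at most three are bounded by $C(n)|\sin\ba|$. Moreover, $\dot\alpha(A):=\frac d{dt}\big|_{t=0}\alpha(tA)$ satisfies, for any integer $j$,
\begin{equation}\label{eq-adot}
\dot\alpha(A)=\frac12\int_{j\pi}^{\ba}\big(A(v',v')-A(v,v)\big)d\theta
=-\frac12\big(A(\nu_1,\eta_1)+A(\nu_2,\eta_2)\big).
\end{equation}
\end{lma}

\begin{proof}
The angle is measured in the quotient inner product $q$ on $\R^n/E\cong E^\perp$. This is a Schur complement of $\delta+A$, so it is smooth in $A$ and $q=(\delta+A)|_{E^\perp}+O(|A|^2)$. Its angle element is $\sqrt{\det q}\;q(v,v)^{-1}d\theta$. A half-plane has angle $\pi$ in every inner product. Hence, for any integer $j$,
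$$
\alpha(A)-\ba=\int_{j\pi}^{\ba}\Big(\frac{\sqrt{\det q}}{q(v,v)}-1\Big)d\theta .
$$
Choosing $j$ with $|\ba-j\pi|\le\frac\pi2|\sin\ba|$ gives the bounds, and differentiating gives the first equality in \eqref{eq-adot}. The integrand there is the derivative of $A(v,v')$. Since $(v,v')$ equals $(-\eta_1,-\nu_1)$ at $\theta=0$ and $(-\eta_2,\nu_2)$ at $\theta=\ba$, the second equality follows.
\end{proof}

Angles are conformally invariant, so we split off a conformal factor:
\begin{equation}\label{eq-split}
g=u\gamma,\qquad u=\tfrac1n\tr g,\qquad \gamma=\delta+A,\qquad A=u^{-1}\ho,\qquad w=u^{\frac{n-2}2}.
\end{equation}
For a positive definite matrix $G$, a $3$-tensor $T$ and $\xi\ne0$, define
$$
\psi(G,T,\xi)=\sqrt{\det G}\;\frac{T(G^{-1}\xi,G^{-1}\xi,G^{-1}\xi)}{\la G^{-1}\xi,\xi\ra}.
$$

\begin{prop}\label{prop-identity}
If $|h|$ is sufficiently small on $\p P$, then
$$
\M(P)=\int_{\p P}\Big(\frac12\la U,\nu\ra+\la Y,\nu\ra+\N(x,\nu)\Big)d\bar\sigma+O(\W(P)).
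$$
Here $Y$ is a vector field independent of $P$, with $Y=O(|h||\p h|)$ and $\p Y=O(|\p h|^2+|h||\p^2h|)$, and
\begin{equation}\label{eq-N}
\N(x,\nu)=\frac12\psi(\delta,A\otimes dw,\nu)+\frac w2\big[\psi(\delta,\p A,\nu)-\psi(\gamma,\p A,\nu)\big].
\end{equation}
The implied constants depend only on $n$.
\end{prop}

\begin{proof}
A face lies in a level set of the linear function $f=\la\nu,x\ra$. The $g$-Hessian of $f$ is $-\Gamma_{ij}^k\nu_k$, and $d\sigma=\sqrt{\det g}\,|df|_g\,d\bar\sigma$. With $\nu^i=g^{ij}\nu_j$, we obtain
\begin{align*}
-H\,d\sigma&=\sqrt{\det g}\,\Big(g^{ij}-\frac{\nu^i\nu^j}{|df|_g^2}\Big)\Gamma^k_{ij}\nu_k\,d\bar\sigma\\
&=\Big(\la V,\nu\ra-\frac12\psi(g,\p g,\nu)\Big)d\bar\sigma,
\end{align*}
where $V^k=\sqrt{\det g}\,g^{ij}g^{kl}(\p_ig_{jl}-\frac12\p_lg_{ij})$. Substituting $g=u\gamma$ gives
$$
\psi(g,\p g,\nu)=\la V',\nu\ra+w\,\psi(\gamma,\p A,\nu),\qquad
V'=u^{\frac n2-2}\sqrt{\det\gamma}\;\gamma^{-1}\nabla u .
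$$

On an edge we have $\alpha=\alpha(A)$ and $d\mu=w(1+O(|A|))\,d\bar\mu$. By Lemma \ref{lem-angle},
$$
\int_{\E(P)}(\alpha-\ba)\,d\mu=-\frac12\sum_{\text{faces }F}\int_{\p F}wA(\nu,\eta)\,d\bar\mu+O(\W(P)).
$$
The divergence theorem on the flat face $F$ gives
$$
\int_{\p F}wA(\nu,\eta)\,d\bar\mu=\int_F\big(\la\dv(wA),\nu\ra-\psi(\delta,\p(wA),\nu)\big)d\bar\sigma .
$$
Adding these identities proves the formula, with
$$
\tfrac12U+Y=V-\tfrac12V'-\tfrac12\dv(wA).
$$
The right side is linear in $\p g$, with coefficients that are smooth functions of the matrix $g$. When the coefficients are evaluated at $\delta$, it becomes
$$
\dv h-\tfrac12\nabla\tr h-\tfrac12\nabla u-\tfrac12\dv\ho=\tfrac12U .
$$
This gives the bounds on $Y$.
\end{proof}

\section{Odd functions of the normal}\label{sec-odd}

For an integrand that is linear in $\nu$, the divergence theorem gives a bound independent of the area. We now prove a substitute for integrands that are only odd in $\nu$.

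\medskip
\noindent{\bf Setting}: Let $\Pi\subset\R^n$ be a two-dimensional subspace, and let $\xi_\Pi$ denote the orthogonal projection of $\xi$ to $\Pi$. Let $f:\R^n\times\Pi\to\R$ be $C^1$ where $v\ne0$, and satisfy $f(x,tv)=tf(x,v)$ for all $t\in\R$. Let $\rho:\R^n\to[0,\infty)$ be $\frac1{20}$-Lipschitz and vanish near the origin.

\begin{prop}\label{prop-odd}
Let $s>0$. Suppose that, for $|v|=1$,
$$
|f|+|\p_vf|\le\rho(x)|x|^{-s},\qquad|\p_xf|\le|x|^{-s}.
$$
Then, for every polyhedron $P$ and with $C=C(n,s)$,
$$
\Big|\int_{\p P}f(x,\nu_\Pi)\,d\bar\sigma\Big|
\le C\int_{\{\rho>0\}}|x|^{-s}dx+C\int_{\E(P)}|\sin\ba|\,\rho^2|x|^{-s}d\bar\mu .
$$
\end{prop}

The main step is a local estimate in the plane, where we use that the boundary is embedded.

\begin{lma}\label{lem-plane}
Let $D\subset\R^2$ be a compact region bounded by finitely many disjoint simple closed polygons. Let $\varphi:\R^2\times S^1\to\R$ be $1$-Lipschitz in each variable and odd in the second, with $\varphi(y,\cdot)=0$ for $|y|\ge1$. Then, with an absolute constant $C$,
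$$
\Big|\int_{\p D}\varphi(y,\nu)\,d\bar s\Big|\le C\Big(1+\sum_{\text{\rm vertices in }B_3}|\sin\ba|\Big).
$$
\end{lma}

\begin{proof}
Orient $\p D$ so that $D$ lies to its left. After a rotation of the second variable, we may evaluate $\varphi$ on the unit tangent $t$ instead of $\nu$. We write $\int_c\varphi$ for the resulting integral over an oriented polygonal curve $c$.

Choose a disc $B$ centered at $0$, of radius between $2$ and $3$, whose boundary avoids the vertices and is transverse to $\p D$. Each component $c$ of $\p D\cap\overline B$ is a closed polygon or an arc with ends on $\p B$. Let $K_c$ be the sum of $|\sin\ba|$ over the vertices of $D$ on $c$.

\smallskip
\noindent\emph{Step 1: integration along lines.} Define
$$
\Phi(y,t)=-\frac12\int_{\R}\operatorname{sgn}(l)\,\varphi(y+lt,t)\,dl .
$$
This function is $C$-Lipschitz on $B_3\times S^1$, and it is even in $t$ because $\varphi$ is odd. A segment $[y,y']$ with direction $t$ satisfies $\int_{[y,y']}\varphi=\Phi(y',t)-\Phi(y,t)$. The two tangents $t_-$, $t_+$ at a vertex satisfy
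\begin{equation}\label{eq-jump}
\min\{|t_+-t_-|,\,|t_++t_-|\}\le\sqrt2\,|\sin\ba| .
\end{equation}
Summing over segments, we get $\int_c\varphi=O(K_c)$ if $c$ is closed. If $c$ runs from $a$ to $b$, with end tangents $t_a$ and $t_b$, we get
\begin{equation}\label{eq-arc}
\int_c\varphi=\Phi(b,t_b)-\Phi(a,t_a)+O(K_c).
\end{equation}

\smallskip
\noindent\emph{Step 2: replacing arcs by chords.} We claim that
\begin{equation}\label{eq-chord}
\int_c\varphi=\int_{[a,b]}\varphi+O(K_c).
\end{equation}
By \eqref{eq-jump}, every tangent of $c$ is within $\sqrt2K_c$ of $\pm t_a$. The quantity $|(y-a)\wedge t|$ vanishes at $a$, is constant on each segment of $c$, and changes by $O(|\sin\ba|)$ at a vertex. Therefore
\begin{equation}\label{eq-strip}
|(y-a)\wedge t_a|\le CK_c\quad\text{for all }y\in c .
\end{equation}
If $|b-a|\ge1$, it follows that $t_a$ and $t_b$ are within $CK_c$ of $\pm(b-a)/|b-a|$, and \eqref{eq-arc} gives \eqref{eq-chord}.

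If $|b-a|<1$, the line through $a$ and $b$ misses $B_{3/2}$, so $\int_{[a,b]}\varphi=0$. We may assume that $c$ contains a point $y\in B_1$, since otherwise $\int_c\varphi=0$ too. By \eqref{eq-strip}, applied to $y$ and to $b$,
$$
\tfrac12|b-a|\le|(b-a)\wedge(y-a)|\le CK_c .
$$
Now \eqref{eq-arc} gives $\int_c\varphi=O(K_c)$, and the claim follows.

\smallskip
\noindent\emph{Step 3: the sum over the chords.} It remains to bound $\sum\int_{[a,b]}\varphi$ by an absolute constant. The arcs are disjoint, so their pairs of endpoints do not interlace on $\p B$. Hence the chords are disjoint.

Let $y,y'\in B_1$ lie on chords with directions $t,t'$. If the chords are not parallel, their lines meet outside $B$, at distance at least $1$ from $y$. Hence $|t\wedge t'|\le|y-y'|$ in all cases. Define $X(y)=\varphi(y,t)\,t$ on the chords, and $X=0$ outside $B_1$. Since $\varphi(y,t)\,t$ is even in $t$, the last inequality shows that $X$ is $C$-Lipschitz. Extend it to a $C$-Lipschitz vector field on $\R^2$.

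The oriented chords, together with the counterclockwise arcs $D\cap\p B$, form a cycle $\Gamma$. Its winding number is $0$ outside $B$, and thus $0$ or $1$ just inside $\p B$. Each component of the complement of the chords in $B$ borders an arc of $\p B$. So the winding number is $0$ or $1$ everywhere off $\Gamma$, and Green's formula yields
$$
\Big|\sum\int_{[a,b]}\varphi\Big|=\Big|\int_\Gamma\la X,dy\ra\Big|\le\int_{B_1}|\operatorname{curl}X|\,dy\le C .
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-odd}]
We begin with a local estimate. Let $f_0$ have the same homogeneity as $f$ and vanish for $x\notin B_r(x_0)$. Suppose that, on $|v|=1$, it is $L$-Lipschitz in $v$ and $(L/r)$-Lipschitz in $x$. We claim that
\begin{equation}\label{eq-local}
\Big|\int_{\p P}f_0(x,\nu_\Pi)\,d\bar\sigma\Big|\le CL\Big(r^{n-1}+r\int_{\E(P)\cap B_{4r}(x_0)}|\sin\ba|\,d\bar\mu\Big).
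\end{equation}
We may assume $x_0=0$ and $r=L=1$. For almost every $z\in\Pi^\perp$, the plane $z+\Pi$ misses the simplices of dimension at most $n-3$ and is transverse to the others. Then $D_z=P\cap(z+\Pi)$ is a region as in Lemma \ref{lem-plane}, with outward normal $\nu_\Pi/|\nu_\Pi|$. The projection of a face to $\Pi^\perp$ has coarea factor $|\nu_\Pi|$, so
$$
\int_{\p P}f_0(x,\nu_\Pi)\,d\bar\sigma=\int_{|z|<1}\int_{\p D_z}f_0\Big(x,\frac{\nu_\Pi}{|\nu_\Pi|}\Big)d\bar s\,dz .
$$
We apply Lemma \ref{lem-plane} to each $D_z$. The vertices that occur lie in $\E(P)\cap B_4$.

Let $E$ be an edge transverse to $\Pi$. The Jacobian $J$ of its projection to $\Pi^\perp$ equals the Jacobian of the projection of its normal plane to $\Pi$. Thus $J=|(\nu_i)_\Pi\wedge(\eta_i)_\Pi|\le|(\nu_i)_\Pi|$ for $i=1,2$. If $\beta$ is the angle of $D_z$ at a vertex on $E$, then
$$
J\,|\sin\beta|=J\,\frac{|(\nu_1)_\Pi\wedge(\nu_2)_\Pi|}{|(\nu_1)_\Pi|\,|(\nu_2)_\Pi|}
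=\frac{J^2\,|\sin\ba|}{|(\nu_1)_\Pi|\,|(\nu_2)_\Pi|}\le|\sin\ba| .
$$
Integration in $z$ now gives \eqref{eq-local}.

Next we use a Whitney covering of $\{\rho>0\}$. Choose a maximal family of points $x_j$ with $\rho_j=\rho(x_j)>0$ for which the balls $B_{\rho_j/4}(x_j)$ are disjoint. Since $\rho$ is $\frac1{20}$-Lipschitz, the balls $B_{2\rho_j/3}(x_j)$ cover $\{\rho>0\}$. As $\rho\le|x|/20$, both $\rho/\rho_j$ and $|x|/|x_j|$ lie in $[\frac45,\frac65]$ on $B_{4\rho_j}(x_j)$. Comparing volumes shows that these larger balls have overlap at most $C(n)$. So there is a smooth partition of unity $\{\chi_j\}$ on $\{\rho>0\}$, with $\chi_j$ supported in $B_{\rho_j}(x_j)$ and $|\nabla\chi_j|\le C/\rho_j$.

Apply \eqref{eq-local} to $\chi_jf$, with $r=\rho_j$ and $L=C\rho_j|x_j|^{-s}$. The resulting bound is
$$
C\rho_j^n|x_j|^{-s}+C\rho_j^2|x_j|^{-s}\int_{\E(P)\cap B_{4\rho_j}(x_j)}|\sin\ba|\,d\bar\mu .
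$$
Since $f=0$ where $\rho=0$, summing over $j$ and using dominated convergence on $\p P$ completes the proof.
\end{proof}

\section{Mass and large polyhedra}\label{sec-proof}

To apply Proposition \ref{prop-odd}, we write $\psi$ as an average over planes, in the manner of Crofton's formula. Let $d\Pi$ be the invariant probability measure on the Grassmannian of two-dimensional subspaces of $\R^n$.

\begin{lma}\label{lem-average}
There are smooth functions $Z(G,T)\in\R^n$ and $\Psi(G,T,\Pi,v)\in\R$, where $v\in\Pi\setminus\{0\}$, such that
$$
\psi(G,T,\xi)=\la Z(G,T),\xi\ra+\int\Psi(G,T,\Pi,\xi_\Pi)\,d\Pi .
$$
Both are linear in $T$, and $\Psi$ is odd and homogeneous of degree one in $v$.
\end{lma}

\begin{proof}
We may assume that $T$ is symmetric. First let $G=\delta$ and $|\xi|=1$. With $t=|\xi_\Pi|$ we have $\xi_\Pi=t^2\xi+t\sqrt{1-t^2}\,e$, where, given $t$, the vector $e$ is uniformly distributed on the unit sphere of $\xi^\perp$. The average of $\psi(\delta,T,\xi_\Pi)$ over $e$ is
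$$
t^4\,T(\xi,\xi,\xi)+\frac{3t^2(1-t^2)}{n-1}\big(T_{iij}\xi_j-T(\xi,\xi,\xi)\big).
$$
The variable $t^2$ is distributed like $x_1^2+x_2^2$ on $S^{n-1}$. So $t^2$ has mean $\frac2n$, and $t^4$ has mean $\frac8{n(n+2)}$. It follows that
\begin{equation}\label{eq-average}
\int\psi(\delta,T,\xi_\Pi)\,d\Pi=\frac2{n(n-1)}\,\psi(\delta,T,\xi)+\frac{6(n-2)}{(n-1)n(n+2)}\,T_{iij}\xi_j .
\end{equation}
By homogeneity this holds for all $\xi\ne0$.

In general, let $L=G^{-1/2}$ and $\tilde T=\sqrt{\det G}\;T(L\cdot,L\cdot,L\cdot)$, so that $\psi(G,T,\xi)=\psi(\delta,\tilde T,L\xi)$. As $L$ is symmetric, $(L\xi)_{L^{-1}\Pi}$ depends only on $\xi_\Pi$, and it vanishes only if $\xi_\Pi=0$. Apply \eqref{eq-average} to $\tilde T$ and $L\xi$, and make the substitution $\Pi\mapsto L^{-1}\Pi$, whose Jacobian $\mathcal J(L,\Pi)$ is smooth. This proves the lemma, with
$$
\Psi(G,T,\Pi,v)=\tfrac{n(n-1)}2\,\mathcal J(L,\Pi)\;\psi\big(\delta,\tilde T,(Lv)_{L^{-1}\Pi}\big)
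$$
and with $Z$ determined by the last term of \eqref{eq-average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $r=r_P$ be large. All constants below are independent of $P$. Replacing $\psi$ in \eqref{eq-N} by $Z$ and by $\Psi$, we obtain a vector field $Y'$ and functions $f_\Pi$ with
$$
\N(x,\nu)=\la Y'(x),\nu\ra+\int f_\Pi(x,\nu_\Pi)\,d\Pi .
$$
We set $f_\Pi(x,0)=0$. By \eqref{eq-decay} and the form of \eqref{eq-N}, we have $Y'=O(|x|^{-2p-1})$ and $\p Y'=O(|x|^{-2p-2})$. Likewise, uniformly in $\Pi$ and in $|v|=1$,
\begin{equation}\label{eq-fbounds}
|f_\Pi|+|\p_vf_\Pi|\le C|A|\,|x|^{-p-1},\qquad|\p_xf_\Pi|\le C|x|^{-2p-2}.
\end{equation}

The terms linear in $\nu$ are treated as in \cite[Section 4]{Bartnik}. We have $\dv U=R+O(|x|^{-2p-2})$ and $\dv(Y+Y')=O(|x|^{-2p-2})$, and the flux of $Y+Y'$ through large spheres tends to zero. Since $B_r\subset P$, the divergence theorem outside $P$ gives
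\begin{equation}\label{eq-linear}
\int_{\p P}\big\la\tfrac12U+Y+Y',\nu\big\ra\,d\bar\sigma=(n-1)\omega_{n-1}\m(g)+O(\tau(r)).
\end{equation}

Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $0$ on $B_{r/2}$ and to $1$ outside $B_r$, with $|\nabla\zeta|\le4/r$. Put
$$
\rho=c\,\zeta\,|A|\,|x|^{p+1}.
$$
By \eqref{eq-decay}, $\rho$ is $\frac1{20}$-Lipschitz for a small $c>0$ independent of $r$. By \eqref{eq-fbounds}, a fixed multiple of $\zeta f_\Pi$ satisfies the hypotheses of Proposition \ref{prop-odd} with $s=2p+2$. Moreover, $\zeta=1$ on $\p P$ and $\rho^2|x|^{-2p-2}\le C|\ho|^2$. Hence
$$
\Big|\int_{\p P}f_\Pi(x,\nu_\Pi)\,d\bar\sigma\Big|\le Cr^{n-2-2p}+C\,\W(P).
$$
We average this over $\Pi$ and combine it with \eqref{eq-linear} and Proposition \ref{prop-identity} to obtain \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Cases (ii) and (iii) are immediate from the definition of $\W$. For a convex polyhedron, $\sum_E(\pi-\ba)|E|$ is $2\pi$ times the $(n-2)$-th intrinsic volume, and so it is monotone under inclusion \cite[Chapters 4 and 5]{Schneider}. If $P$ is convex, comparing $P\cap[-l,l]^n$ with $[-l,l]^n$ gives
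$$
\int_{\E(P)\cap B_l}|\sin\ba|\,d\bar\mu\le\int_{\E(P)\cap B_l}(\pi-\ba)\,d\bar\mu\le C(n)\,l^{n-2}.
$$
Summing over the annuli $2^jr_P\le|x|<2^{j+1}r_P$, we find
\begin{equation}\label{eq-convex}
\W(P)\le Cr_P^{n-2-2p}.
\end{equation}
This proves (i).
\end{proof}

\section{Polyhedra with many small pyramids}\label{sec-sharp}

For a polyhedron $\Delta$ and a constant metric $\delta+A$, the quantity $\M$ reduces to
$$
\D(\Delta,A)=\sum_{\text{edges }E}\big(\alpha_E(A)-\ba_E\big)\,|E|_{\delta+A},
$$
an expression reminiscent of Dehn's invariant. It vanishes to first order in $A$, but, as we now show, not to second order.

Let $A$ be trace-free and let $e$ be a unit vector. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $e^\perp$ that diagonalizes the form $A|_{e^\perp}$, with eigenvalues $a_i$. Set $S(A,e)=\sum_{i<j}(a_i-a_j)^2$, and consider the pyramid
$$
\Delta_\epsilon=\Big\{\sum_iy_ie_i+te\ :\ 0\le t\le\epsilon\big(1-\max_i|y_i|\big)\Big\}.
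$$

\begin{lma}\label{lem-pyramid}
For $0<\epsilon\le1$ and $|A|\le\frac12$,
$$
\D(\Delta_\epsilon,A)=\frac{2^{n-5}}{n-2}\,\epsilon\,S(A,e)+O(\epsilon^2|A|^2+\epsilon|A|^3),
$$
with an implied constant depending only on $n$.
\end{lma}

\begin{proof}
Let $\ell_E(t)=|E|_{\delta+tA}$ and $F(t)=\D(\Delta_\epsilon,tA)$. Schl\"afli's identity states that $\sum_E\ell_E(t)\frac d{dt}\alpha_E(tA)=0$. (It follows from \eqref{eq-adot}, with $\delta+tA$ as the background, since the conormal integrates to zero over the boundary of each face.) Thus $F'(t)=\sum_E(\alpha_E(tA)-\ba_E)\ell_E'(t)$. Every edge has $|\sin\ba|=O(\epsilon)$, so Lemma \ref{lem-angle} and Taylor's theorem give
\begin{equation}\label{eq-second}
\D(\Delta_\epsilon,A)=\frac12\sum_E\dot\alpha_E(A)\,\ell_E'(0)+O(\epsilon|A|^3).
\end{equation}

The normal plane of each edge is within $O(\epsilon)$ of the span of $e$ and a unit vector $m_E\perp e$. Let $\theta_E=\ba_E$ for the edges of the base, and $\theta_E=\ba_E-\pi$ for the others. From \eqref{eq-adot}, and from $\ell'_E(0)=\frac12|E|\tr(A|_E)$ and $\tr A=0$, we get
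\begin{align*}
\dot\alpha_E(A)&=\tfrac12\theta_E\big(A(e,e)-A(m_E,m_E)\big)+O(\epsilon^2|A|),\\
\ell_E'(0)&=-\tfrac12|E|\big(A(e,e)+A(m_E,m_E)\big)+O(\epsilon|A|).
\end{align*}
Up to relative errors $O(\epsilon)$ in $\theta_E$ and $|E|$, the edges are as follows.
\begin{itemize}
\item For each $i$ there are two base edges, with $\theta_E=\epsilon$, $|E|=2^{n-2}$ and $A(m_E,m_E)=a_i$.
\item For each $i<j$ there are four lateral edges, with $\theta_E=-\sqrt2\,\epsilon$, $|E|=\sqrt2\cdot2^{n-3}/(n-2)$ and $m_E=(e_i\pm e_j)/\sqrt2$. For these, $A(m_E,m_E)=\frac12(a_i+a_j)$.
\end{itemize}
In particular $\sum_E\theta_E|E|=O(\epsilon^2)$, so the terms containing $A(e,e)^2$ are negligible. Up to $O(\epsilon^2|A|^2)$, the main term in \eqref{eq-second} is therefore
$$
\frac{2^{n-1}\epsilon}8\Big(\sum_ia_i^2-\frac1{2(n-2)}\sum_{i<j}(a_i+a_j)^2\Big)
=\frac{2^{n-5}\epsilon}{n-2}\sum_{i<j}(a_i-a_j)^2 ,
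$$
as claimed.
\end{proof}

The quantity $S(A,e)$ is $n-1$ times the squared norm of the trace-free part of $A|_{e^\perp}$. It is thus a polynomial in $A$ and $e$. If $A\ne0$, it is positive when $e$ is orthogonal to two eigenvectors of $A$ with distinct eigenvalues, and such an $e$ exists because $n\ge3$. Hence $S(A,\cdot)$ does not vanish identically on any spherical cap. By compactness, for every trace-free $A$ and every $x_0\ne0$ there is a unit vector $e$ with
\begin{equation}\label{eq-e}
\la e,x_0\ra\ge\tfrac12|x_0|,\qquad S(A,e)\ge c(n)|A|^2 .
\end{equation}
With this $e$, Lemma \ref{lem-pyramid} gives positive constants $c(n)$ and $\epsilon_0(n)$ such that
\begin{equation}\label{eq-lower}
\D(\Delta_\epsilon,A)\ge c(n)\,\epsilon|A|^2\qquad\text{if }\epsilon\le\epsilon_0\text{ and }|A|\le\epsilon_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Fix $\lambda\in\R$, $\epsilon\in(0,\epsilon_0]$ and a distant point $x_0$ with $\ho(x_0)\ne0$. Let $A_0=A(x_0)$, with $A$ as in \eqref{eq-split}. Choose $e$ as in \eqref{eq-e} for $A_0$, and let $e_i$ and $\Delta_\epsilon$ be as above. Put $d=w(x_0)\D(\Delta_\epsilon,A_0)$, which is positive by \eqref{eq-lower}. The box
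$$
Q=\big\{x:\ |\la x,e\ra|\le\la x_0,e\ra,\ \ |\la x,e_i\ra|\le2|x_0|\ \text{ for all }i\big\}
$$
contains $B_{|x_0|/2}$, and $x_0$ is interior to its face with outward normal $e$.

For small $s>0$, let $N=\lfloor|\lambda|s^{2-n}/d\rfloor$. Choose points $y_1,\dots,y_N$ of this face on a grid with axes $e_i$ and spacing $3s$. We can take them within distance $O(s^{1/(n-1)})$ of $x_0$ as $s\to0$. If $\lambda\ge0$, let $P^s$ be obtained by attaching the pyramids $y_j+s\Delta_\epsilon$ to $Q$. If $\lambda<0$, let it be obtained by removing the pyramids $y_j-s\Delta_\epsilon$ and taking the closure. In both cases $P^s$ is homeomorphic to a ball.

Mean curvature changes sign with the normal, and dihedral angles add in either metric. Hence, with $\pm$ the sign of $\lambda$,
$$
\M(P^s)=\M(Q)\pm\sum_j\M(y_j\pm s\Delta_\epsilon).
$$
The faces of one pyramid contribute $O(s^{n-1})$, the metric on it tends to $g(x_0)$, and $\D(-\Delta_\epsilon,A_0)=\D(\Delta_\epsilon,A_0)$. So $\M(y_j\pm s\Delta_\epsilon)=s^{n-2}(d+o(1))$, uniformly in $j$. As $s\to0$, we conclude that
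\begin{equation}\label{eq-limits}
\M(P^s)\to\M(Q)+\lambda,\qquad|\p P^s|\to|\p Q| .
\end{equation}

The new edges $\E'$ concentrate at $x_0$, and their angles satisfy $|\ba-\pi|\le C\epsilon$ and $|\sin\ba|\ge c\epsilon$. By \eqref{eq-lower}, their total volume is at most $C|\lambda|\,\epsilon^{-1}|\ho(x_0)|^{-2}$. Here $c$ and $C$ depend only on $n$. Thus, for continuous $\phi_1,\phi_2\ge0$,
\begin{equation}\label{eq-cost}
\limsup_{s\to0}\int_{\E'}\phi_1(\ba)\,\phi_2\,d\bar\mu
\le C|\lambda|\;\frac{\phi_2(x_0)}{|\ho(x_0)|^2}\;\sup_{|\beta-\pi|\le C\epsilon}\frac{\phi_1(\beta)}\epsilon .
\end{equation}

We now carry out this construction at points $x_k\to\infty$ with $\ho(x_k)\ne0$, using parameters $\lambda_k$ and $\epsilon_k$. We take $s$ so small that \eqref{eq-limits} and \eqref{eq-cost} hold up to an error $1/k$, and so that the resulting polyhedron $P_k$ contains $B_{|x_k|/2}$. Then $\{P_k\}$ satisfies a) and b). By Corollary \ref{cor-main}(i) and \eqref{eq-convex}, the boxes $Q_k$ satisfy \eqref{eq-formula} and $\W(Q_k)\to0$.

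For (i), take $\epsilon_k=\epsilon_0$, which gives d), and real numbers $\lambda_k\to\lambda$. The bound on $\W$ is \eqref{eq-cost} with $\phi_1=|\sin|$ and $\phi_2=|\ho|^2$. For (ii), take $\lambda_k=1$ and $\epsilon_k\to0$, and in the second case let $\{x_k\}$ be the given sequence. Then the right side of \eqref{eq-cost} tends to zero, while $\M(P_k)\to(n-1)\omega_{n-1}\m(g)+1$.
\end{proof}

\section{Integration of two-dimensional angle defects}\label{sec-slice}

In dimension two, the Gauss--Bonnet theorem expresses $\M$ as an interior integral with no error from the vertices. This is why Theorem \ref{thm-slice} needs no condition on the edges.

\begin{proof}[Proof of Theorem \ref{thm-slice}]
Extend $g$ from a neighborhood of infinity to a metric on $\R^n$. This does not change $\m_{ij}(z,P)$ when $r_P$ is large. Let $K_{ij}$ be the Gauss curvature of the planes parallel to $\Pi_{ij}$. Subtracting the Gauss--Bonnet formulas of a section for $g$ and for $\delta$, we see that $\m_{ij}(z,P)$ is the total curvature of that section. Hence
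$$
\sum_{i<j}\int\m_{ij}(z,P)\,dz=\int_P\mathcal K\,dx,\qquad
\mathcal K=\sum_{i<j}K_{ij}\sqrt{g_{ii}g_{jj}-g_{ij}^2}.
$$
By \eqref{eq-decay},
\begin{align*}
\mathcal K&=\sum_{i<j}\big(\p_i\p_jh_{ij}-\tfrac12\p_j^2h_{ii}-\tfrac12\p_i^2h_{jj}\big)+O(|x|^{-2p-2})\\
&=\tfrac12R+O(|x|^{-2p-2}).
\end{align*}
So $\mathcal K$ is integrable, and the limit in the theorem exists and is the same for all exhaustions.

We evaluate it on the cubes $C_L=[-L,L]^n$. Proposition \ref{prop-identity}, applied in dimension two to a square section $D$, gives
$$
\m_{ij}(z,C_L)=\frac12\int_{\p D}\la U^{ij},\nu\ra\,d\bar s+O(L^{-2p}).
$$
Here $U^{ij}=U^{ji}$ is the field $U$ of the section. Its $i$-th component is $\p_jh_{ij}-\p_ih_{jj}$, with no summation. The sum of these components over $j\ne i$ is $U_i$. Therefore
$$
\sum_{i<j}\int\m_{ij}(z,C_L)\,dz=\frac12\int_{\p C_L}\la U,\nu\ra\,d\bar\sigma+O(L^{n-2-2p}).
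$$
As in \eqref{eq-linear}, the right side tends to $(n-1)\omega_{n-1}\m(g)$.
\end{proof}

\end{document}
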